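\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ralpha}{{\boldsymbol{\alpha}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Counting commutation classes and braid classes]{Counting commutation
classes and braid classes in Coxeter systems of type $A$ is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the complexity of counting the commutation classes
and the braid classes of a permutation. We prove that both problems are
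$\sharpP$-complete. For commutation classes there is a sharp threshold: they
can be counted in polynomial time for permutations that avoid $4321$, while the
problem is $\sharpP$-complete for permutations that avoid $54321$. It follows
that counting the tilings of a simple polygon by unit squares and unit
$45^\circ$ rhombi is $\sharpP$-complete. We obtain the result for braid classes
from an explicit procedure that computes numbers of commutation classes from
numbers of braid classes.
\end{abstract}

\maketitle

\section{Introduction}

An element of a Coxeter group usually has many reduced expressions. By
Matsumoto's Theorem~\cite[Theorem~1.2.2]{Geck2000}, one can pass between any two
of them using commutation moves and braid moves. Allowing only the first kind of
move partitions the reduced expressions into commutation classes, and allowing
only the second partitions them into braid classes. The most basic question
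about either partition is how many classes it has.

For commutation classes in the symmetric group, this question has a long
history. The classes of the longest element correspond to arrangements of
pseudolines, and the problem of counting them goes back to
Knuth~\cite{Knuth1992}. Elnitsky~\cite{Elnitsky1997} identified the commutation
classes of an arbitrary permutation with the rhombic tilings of a polygon.
Recursive formulas were given by B\'edard~\cite{Bedard1999} and
Samuel~\cite{Samuel2011}, and bounds by Meng~\cite{Meng2010}. When the sides of
the polygon have only three directions, the tilings are lozenge tilings, which
are counted by a determinant. For four directions, Destainville, Mosseri, and
Bailly~\cite{Destainville2004} expressed the number of tilings of a convex
octagon as a large sum of products of determinants.

Less is known about braid classes. Zollinger~\cite{Zollinger1994} determined
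their sizes in type $A$, and Fishel et al.~\cite{Fishel2018} bounded the number
of reduced expressions of a permutation in terms of the numbers of classes of
both kinds. Awik, Breland, Cadman, and Ernst~\cite{ABCE} described the structure
of a single braid class in simply-laced triangle-free Coxeter systems, and their
description was strengthened by Barnes et al.~\cite{Barnes2024}. The authors
of~\cite{ABCE} ask for the number of braid classes, especially for the longest
element, and suggest that the answer could shed light on the corresponding
problem for commutation classes.

The goal of this paper is to show that both counting problems are
$\sharpP$-complete for permutations. Unless $\mathsf{P}=\mathsf{NP}$, then,
neither number is given by a product formula, a determinant, or a recursion that
can be evaluated in polynomial time. Our proof also makes the suggested
connection precise for general permutations, since it turns any method for
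counting braid classes into a method for counting commutation classes. Our
results do not decide the special case of the longest element.

Several neighboring problems are known to be hard. Samuel~\cite{Samuel2011}
showed that counting reduced expressions is $\sharpP$-complete when the Coxeter
system is arbitrary and part of the input. Dittmer and Pak~\cite{Dittmer2018}
proved the same for the size of an interval in the weak order on the symmetric
group, and Marc~\cite{Marc2026} proved that computing the braid-move distance
between two commutation classes is $\mathsf{NP}$-hard. Pak and
Yang~\cite{Pak2013} constructed a large finite set of rectangles for which
counting tilings of simply connected regions is $\sharpP$-complete. Our strategy
of building a separate instance for each of many small primes is borrowed from
Brightwell and Winkler~\cite{Brightwell1991} and from~\cite{Dittmer2018}.

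We fix notation in Section~\ref{sec:prelims}. In Section~\ref{sec:architecture},
we introduce a family of permutations whose commutation classes are counted by a
matching polynomial (Proposition~\ref{prop:matching}). In
Section~\ref{sec:commutation}, we show that the variables of this polynomial can
be prescribed modulo a prime, which leads to our first main result
(Theorem~\ref{thm:commutation}). Section~\ref{sec:tilings} translates this
result into the language of tilings and shows that the pattern $54321$ in it is
the shortest decreasing pattern possible (Proposition~\ref{prop:three}). In
Section~\ref{sec:braid}, we reduce commutation classes to braid classes and
obtain our second main result (Theorem~\ref{thm:braid}).
Section~\ref{sec:closing} lists some open problems.

\section{Preliminaries}\label{sec:prelims}

The Coxeter group of type $A_{n-1}$ is the symmetric group $S_n$, generated by
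the adjacent transpositions $s_1,\ldots,s_{n-1}$. A \emph{reduced expression}
for $w\in S_n$ is a shortest word in the generators with product $w$, and its
number of letters is the \emph{length} $\ell(w)$. A \emph{commutation move}
replaces a factor $s_is_j$ by $s_js_i$, where $|i-j|>1$. A \emph{braid move}
replaces $s_is_js_i$ by $s_js_is_j$, where $|i-j|=1$. The equivalence classes of
reduced expressions generated by these moves are the \emph{commutation classes}
and the \emph{braid classes}, respectively. We write $c(w)$ and $b(w)$ for their
numbers.

We let a word act on the list $1,2,\ldots,n$, whose entries we call
\emph{wires}. The letters are read from left to right, and $s_i$ exchanges the
wires in positions $i$ and $i+1$, which are then said to \emph{cross}. The final
list is the one-line notation of the product $w$. The word is reduced if and
only if no two wires cross twice, and then the pairs that cross depend only on
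$w$. The permutation $w$ \emph{avoids} the pattern $k\cdots21$ if no $k$ wires
cross pairwise.

The \emph{heap} of a reduced expression is the partial order on its letters
generated by putting each letter below every later letter whose index differs
from its own by at most one. The linear extensions of the heap correspond to the
members of the commutation class~\cite{Stembridge1996}. We will use the standard
fact that any two linear extensions of a finite poset are related by exchanges
of consecutive incomparable elements.

The class $\sharpP$ consists of the functions that count certificates of
polynomial size that can be verified in polynomial time. A function is
\emph{$\sharpP$-hard} if every function in $\sharpP$ can be computed in
polynomial time using an oracle for it, and it is \emph{$\sharpP$-complete} if
it also belongs to $\sharpP$. Permutations are given in one-line notation. The
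only hardness result we need is the following theorem of
Valiant~\cite{Valiant1979}.

\begin{proposition}\label{prop:valiant}
Counting the perfect matchings of a bipartite graph is $\sharpP$-complete.
\end{proposition}

Call an occurrence of a factor $s_{i+1}s_is_{i+1}$ in a word an \emph{upper
braid}. The next lemma can also be read off from the description of braid
classes in~\cite{Zollinger1994} and~\cite[Section~4]{ABCE}.

\begin{lemma}\label{lem:normal}
Distinct upper braids in a reduced expression are disjoint. Every braid class
contains exactly one expression with no upper braid.
\end{lemma}

\begin{proof}
Two upper braids cannot share two letters. If they shared one, the expression
would contain $s_{i+1}s_is_{i+1}s_is_{i+1}$, which is not reduced. Now consider
the rewriting rule $s_{i+1}s_is_{i+1}\mapsto s_is_{i+1}s_i$. It lowers the sum
of the indices, so it terminates. Two different applications to one reduced
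expression act on disjoint factors, so they commute. By Newman's
Lemma~\cite{Newman1942}, each equivalence class contains a unique expression to
which the rule does not apply.
\end{proof}

\begin{corollary}\label{cor:membership}
The functions $c$ and $b$ belong to $\sharpP$.
\end{corollary}

\begin{proof}
For $b$, count the reduced expressions with no upper braid. For $c$, count those
that are lexicographically first in their commutation class. The first member of
a class is found in polynomial time by repeatedly removing from the heap the
minimal element of smallest index.
\end{proof}

\section{Architecture of commutation classes for frames}\label{sec:architecture}

In this section, we begin with two families of parallel wires that cross in a
rigid grid, and we replace some of the wires by pairs of wires that cross each
other. The only freedom that results is where each pair crosses, and these
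choices interact in a very simple way.

\begin{definition}\label{def:frame}
A \emph{frame} $F$ consists of a positive integer $k$, two disjoint finite sets
$X,Y\subset\mathbb{Q}$ with $y-x\neq k$ for all $x\in X$ and $y\in Y$, and a
subset $\Delta\subseteq X\cup Y$. Points of $X$ are \emph{rows}, points of $Y$
are \emph{columns}, and points of $\Delta$ are \emph{doubled}. A row $x$ and a
column $y$ are \emph{adjacent} if $x<y<x+k$.

Give two wires to each doubled point and one wire to every other point, and
number the wires $1,\ldots,n$ in increasing order of their points. Now move each
row $x$ to $x+k$, leave the columns in place, and list the wires again in
increasing order of their points. If the two wires of each doubled point keep
their order, we call the resulting permutation $\bar w_F$. If they are reversed,
we call it $w_F$.
\end{definition}

Two wires cross in $\bar w_F$ exactly when their points are adjacent. In $w_F$,
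the two wires of each doubled point cross as well. A set of pairwise crossing
wires therefore involves at most one row and one column, and so $w_F$ avoids
$54321$.

Consider a reduced expression for $w_F$, and record at each step only the point
to which each wire belongs. A letter that exchanges the two wires of a doubled
point $v$ does not change this record. We call it the \emph{twist} of $v$.
Deleting the twists leaves a word that produces the same final record and never
exchanges two wires of one point. This word has product $\bar w_F$ and has
$\ell(w_F)-|\Delta|=\ell(\bar w_F)$ letters. We call its wires \emph{tracks}.
Reversing the argument, we see that the reduced expressions for $w_F$ are
exactly the words obtained as follows: take a reduced expression for $\bar w_F$
and, for each $v\in\Delta$, insert one letter $s_i$ at a moment when the tracks
of $v$ occupy positions $i$ and $i+1$.

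For $v\in\Delta$, let $\lambda_v$ be one more than the number of tracks that
belong to points adjacent to $v$. When $v$ is twisted, its two tracks are next
to each other, so they have crossed the same tracks. Let
$\theta(v)\in\{0,\ldots,\lambda_v-1\}$ be the number of these. We call $\theta$
the \emph{profile} of the reduced expression. Commutation moves do not change
the profile.

Number the row tracks from right to left and the column tracks from left to
right. Each track crosses a set of consecutively numbered tracks of the other
kind. It meets them in increasing order, because tracks of the same kind never
cross. If row track $i$ crosses column track $j$, we call $(i,j)$ a \emph{cell}.

Given any function $\theta$ on $\Delta$ with $0\leq\theta(v)<\lambda_v$, define
a directed graph $H_\theta$ whose vertices are the cells and the doubled points.
For each track, join its cells in increasing order by a directed path. If the
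track belongs to $v\in\Delta$, insert $v$ in this path after the first
$\theta(v)$ cells.

\begin{lemma}\label{lem:profile}
If $H_\theta$ is acyclic, then the reduced expressions for $w_F$ with profile
$\theta$ form one commutation class. Otherwise, there are none.
\end{lemma}

\begin{proof}
A reduced expression with profile $\theta$ lists the vertices of $H_\theta$ in
an order in which all arrows point forward. This proves the second claim.

Conversely, take such an ordering and perform the crossings and twists in turn.
We must check that the two tracks involved are always next to each other. Suppose
that the next vertex is a cell $(i,j)$. Then row track $i$ is still to the left
of column track $j$. A column track $j'$ between them has $j'<j$, so it ends to
the left of column track $j$ and hence to the left of row track $i$. Thus
$(i,j')$ is a cell that has not been performed, although it precedes $(i,j)$ in
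$H_\theta$. This is a contradiction, and a row track between them is excluded in
the same way. If the next vertex is $v\in\Delta$, then the tracks of $v$ started
next to each other and have crossed the same tracks, so they are next to each
other now.

Thus the reduced expressions with profile $\theta$ correspond to the linear
extensions of the poset generated by $H_\theta$. Two consecutive incomparable
vertices have no track in common, so exchanging them is a commutation move.
\end{proof}

Let $u,v\in\Delta$ be adjacent. We say that $v$ \emph{points to} $u$ if the
first $\theta(v)$ tracks met by the tracks of $v$ include exactly one of the two
tracks of $u$. This happens for exactly one value of $\theta(v)$, and each value
makes $v$ point to at most one doubled point.

\begin{lemma}\label{lem:pointing}
The graph $H_\theta$ has a directed cycle if and only if two doubled points
point to each other.
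\end{lemma}

\begin{proof}
If $\theta(v)$ is $0$ or $\lambda_v-1$, then $v$ is a source or a sink and
points to nothing, so we may ignore it. Draw the remaining vertices in the
plane, with the cell $(i,j)$ at the point $(i,j)$.

A doubled row $x$ with tracks $i,i+1$ that is twisted between column tracks
$j,j+1$ is drawn at $(i+\frac12,j+\frac12)$. It receives arrows from $(i,j)$ and
$(i+1,j)$, and it sends arrows to $(i,j+1)$ and $(i+1,j+1)$. A doubled column
$y$ with tracks $j,j+1$ that is twisted between row tracks $i,i+1$ is also drawn
at $(i+\frac12,j+\frac12)$. It receives arrows from $(i,j)$ and $(i,j+1)$, and
it sends arrows to $(i+1,j)$ and $(i+1,j+1)$. A row and a column point to each
other exactly when they are drawn at the same place.

The sum of the two coordinates never decreases along an arrow. The arrows along
which it is constant are those of the forms
\[
(i+1,j)\to x\to(i,j+1)\qquad\text{and}\qquad(i,j+1)\to y\to(i+1,j).
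\]
If $x$ and $y$ are drawn at the same place, these four arrows form a cycle.
Conversely, a directed cycle is a closed walk on a line of slope $-1$, so it
passes some point $(i+\frac12,j+\frac12)$ in both directions. One passage uses a
row and the other uses a column.
\end{proof}

For a graph $G$ with a weight $\lambda_v$ at each vertex, its \emph{matching
polynomial} is
\[
\mu(G;\lambda):=\sum_{\mathcal{M}}(-1)^{|\mathcal{M}|}
\prod_{v\text{ not covered by }\mathcal{M}}\lambda_v,
\]
where $\mathcal{M}$ runs over all matchings of $G$. Let $G_F$ be the adjacency
graph of the doubled points of $F$.

\begin{proposition}\label{prop:matching}
If $F$ is a frame, then $c(w_F)=\mu(G_F;\lambda)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:profile} and~\ref{lem:pointing}, $c(w_F)$ is the number of
functions $\theta$ for which no edge of $G_F$ has its endpoints pointing to each
other. Apply inclusion--exclusion over the set $\mathcal{M}$ of edges on which
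this is required to happen. If two edges of $\mathcal{M}$ share a vertex, there
is no such $\theta$. If $\mathcal{M}$ is a matching, then $\theta$ is determined
at the covered vertices and has $\lambda_v$ possible values at every other
vertex $v$.
\end{proof}

\begin{example}\label{ex:A3}
Let $k=2$, $X=\{0\}$, and $Y=\{1\}$, with both points doubled. Then $w_F=4321$
and both weights equal $3$. We recover the $3\cdot3-1=8$ commutation classes of
the longest element of $S_4$.
\end{example}

\section{Counting commutation classes}\label{sec:commutation}

The goal of this section is to prove that $c$ is $\sharpP$-hard on the
permutations $w_F$. We first introduce an auxiliary counting problem that is
suited to frames.

\begin{definition}\label{def:window}
A \emph{window system} consists of positive integers $k\leq M$ and $A$, an
integer $\tau$ with $0\leq\tau\leq kA$, nonempty sets
$T_1,\ldots,T_M\subseteq\{0,\ldots,A\}$, and a nonempty set
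$J\subseteq\{k,\ldots,M\}$. All numbers are written in unary. A \emph{solution}
is a vector $t\in T_1\times\cdots\times T_M$ such that
\[
t_{j-k+1}+\cdots+t_j=\tau\qquad\text{for all }j\in J.
\]
\end{definition}

\begin{lemma}\label{lem:window}
Counting the solutions of a window system is $\sharpP$-hard.
\end{lemma}

\begin{proof}
Take a bipartite graph with $k$ edges and no isolated vertices, each of whose
sides is labeled by $1,\ldots,n$. Give the edge $e=(u,v)$ the value
$a_e:=n^2+(u-1)n+v$. These values are distinct, greater than $n^2$, and at most
$A:=2n^2$. The values in any perfect matching add up to
$\tau:=n^3+n\binom n2+\binom{n+1}2$, and $\tau\leq nA\leq kA$.

Choose orderings $E_1,\ldots,E_q$ of the edges, with $q\leq k^2$, such that
$E_1$ is sorted by left endpoint, $E_q$ is sorted by right endpoint, and
consecutive orderings differ by exchanging two consecutive edges. We use
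$M:=(q+2)k$ variables, cut into consecutive \emph{stages} $0,\ldots,q+1$ of $k$
variables each. For $0\leq s\leq q$, partition $\{1,\ldots,k\}$ into intervals,
called \emph{$s$-blocks}, as follows.
\begin{enumerate}[(a)]
\item The $0$-blocks are the sets of positions in $E_1$ with a given left
endpoint.
\item For $0<s<q$, the two positions in which $E_s$ and $E_{s+1}$ differ form
one $s$-block, and the other $s$-blocks are singletons.
\item The $q$-blocks are the sets of positions in $E_q$ with a given right
endpoint.
\end{enumerate}
For $1\leq s\leq q$, the $i$th variable of stage $s$ ranges over $\{0,a_e\}$,
where $e$ is the $i$th edge of $E_s$. In stage $0$, the first variable of the
$0$-block of a vertex ranges over the values of the edges at that vertex, and
the other variables range over $\{0\}$. Stage $q+1$ is defined in the same way
using the $q$-blocks.

We require each stage to have sum $\tau$. Whenever $i<k$ is the last element of
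an $s$-block, we also require the last $k-i$ variables of stage $s$ together
with the first $i$ variables of stage $s+1$ to have sum $\tau$. This defines a
window system. Given the conditions of the first kind, those of the second kind
say precisely that stages $s$ and $s+1$ have the same sum on every $s$-block.

The nonzero variables of each of the stages $1,\ldots,q$ select a set of edges.
For $e\neq f$, the numbers $0$, $a_e$, $a_f$, and $a_e+a_f$ are distinct. So the
conditions for $0<s<q$ say that all these stages select the same set. A sum of
two or more edge values exceeds $A$. So the conditions for $s=0$ and $s=q$ can
be met exactly when this set has one edge at each vertex, and they then
determine stages $0$ and $q+1$. In that case every stage has sum $\tau$. Hence
the solutions are in bijection with the perfect matchings, and
Proposition~\ref{prop:valiant} applies.
\end{proof}

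The next lemma says that points that are not doubled give us complete control of
the weights modulo a prime.

\begin{lemma}\label{lem:weights}
Let $F$ be a frame, let $p$ be a prime, and prescribe a residue modulo $p$ for
each doubled point. By adding at most $p|\Delta|$ points that are not doubled,
we can make every $\lambda_v$ congruent to its prescribed residue without
changing $G_F$.
\end{lemma}

\begin{proof}
Treat the doubled rows in decreasing order. A new column placed just to the
right of a doubled row $x$ increases $\lambda_x$ by one. It does not affect the
weight of any larger row or of any column. So fewer than $p$ such columns
correct $\lambda_x$ and preserve the earlier corrections. Then treat the doubled
columns in increasing order, placing new rows just to the left of each. These do
not affect the weight of any smaller column or of any row.
\end{proof}

\begin{lemma}\label{lem:series}
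Let $p>N$ be a prime and let $R=\F_p[\xi]/(\xi^{N+1})$. Every $f\in R$ with
constant term $1$ can be written as
\[
f=\prod_{a=1}^N(1+a\xi)^{m_a}\qquad\text{with }0\leq m_a<p,
\]
and the exponents can be found in time polynomial in $p$.
\end{lemma}

\begin{proof}
Since $N!$ is invertible in $\F_p$, the truncated logarithm
$\log(1+h)=\sum_{d=1}^N(-1)^{d-1}h^d/d$ is a homomorphism from the
multiplicative group $1+\xi R$ to the additive group $\xi R$. It is injective
because $\log(1+h)$ and $h$ have the same lowest term. The Vandermonde matrix
$(a^d)_{1\leq a,d\leq N}$ is invertible over $\F_p$, so the elements
$\log(1+a\xi)$ form a basis of $\xi R$. Take the $m_a$ to be the coordinates of
$\log f$ in this basis.
\end{proof}

We now come to the main step. The columns of our frame will test the equations
of a window system, while the rows will sum over all values of the variables.

\begin{proposition}\label{prop:modular}
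Suppose a window system has $Z$ solutions, let $N=|J|kA$, and let $p>N+1$ be a
prime. In time polynomial in $M$ and $p$, one can construct a frame $F$ and a
nonzero $\gamma\in\F_p$ such that $c(w_F)\equiv\gamma Z\pmod p$.
\end{proposition}

\begin{proof}
We work over $\F_p$. Consider the polynomial
\[
\Phi(z_1,\ldots,z_M):=\prod_{j\in J}\
\prod_{\substack{0\leq\sigma\leq kA\\ \sigma\neq\tau}}
(z_{j-k+1}+\cdots+z_j-\sigma),
\]
which is a product of $N$ linear factors. On $T_1\times\cdots\times T_M$, it
vanishes except at the solutions. There it takes the value $\beta^{|J|}$, where
$\beta:=\prod_{\sigma\neq\tau}(\tau-\sigma)$ is nonzero because $p>kA$.

Note that $|T_i|\leq A+1<p$. By Lemma~\ref{lem:series}, we can find exponents
$m_{i,a}<p$ with
\begin{equation}\label{eq:series}
\prod_{a=1}^N(1+a\xi)^{m_{i,a}}\equiv\frac1{|T_i|}\sum_{t\in T_i}
\sum_{d=0}^N\frac{t^d\xi^d}{d!}\pmod{\xi^{N+1}}.
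\end{equation}
Build a frame with parameter $k$ and the following distinct doubled points.
\begin{enumerate}[(a)]
\item For each $i$ and $a$, place $m_{i,a}$ rows in the interval
$(i-\frac14,i+\frac14)$, each with prescribed weight $-1/a$. For such a row $x$,
write $i(x)=i$.
\item For each factor $(j,\sigma)$ of $\Phi$, place one column in the interval
$(j+\frac14,j+\frac34)$, with prescribed weight $-\sigma$.
\end{enumerate}
Use Lemma~\ref{lem:weights} to realize these weights, and call the result $F$.

A doubled row $x$ is adjacent to the column of $(j,\sigma)$ exactly when
$j-k+1\leq i(x)\leq j$, that is, when $z_{i(x)}$ occurs in that factor. The
constant term of the factor is the weight of the column. Writing
$\partial_i=\partial/\partial z_i$, we claim that
\begin{equation}\label{eq:operator}
\mu(G_F;\lambda)=\Big(\prod_{x}(\lambda_x-\partial_{i(x)})\,\Phi\Big)(0),
\end{equation}
where $x$ runs over the doubled rows. Indeed, expand the product of operators
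and apply the product rule. Each row either contributes $\lambda_x$, or
contributes $-1$ and differentiates a factor belonging to an adjacent column.
The factors are linear, so a term vanishes if some factor is differentiated
twice. Each untouched factor contributes its constant term. The surviving terms
are those of the matching polynomial.

If $x$ has weight $-1/a$, then
$\lambda_x-\partial_{i(x)}=\lambda_x(1+a\partial_{i(x)})$. Since $\Phi$ has
degree $N<p$, we may substitute $\partial_i$ for $\xi$ in~\eqref{eq:series}, and
by Taylor's formula $\sum_{d\leq N}t^d\partial_i^d/d!$ translates $z_i$ by $t$.
Thus Proposition~\ref{prop:matching} and~\eqref{eq:operator} give
\[
c(w_F)\equiv\frac{\prod_x\lambda_x}{\prod_i|T_i|}
\sum_{t\in T_1\times\cdots\times T_M}\Phi(t)
=\frac{\beta^{|J|}\prod_x\lambda_x}{\prod_i|T_i|}\,Z.
\]
The coefficient of $Z$ is the required $\gamma$. The frame has at most $MNp+N$
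doubled points, and at most $p$ times as many others, so the construction takes
polynomial time.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:commutation}
Counting the commutation classes of a permutation is $\sharpP$-complete, even
for permutations that avoid $54321$.
\end{theorem}

\begin{proof}
The problem is in $\sharpP$ by Corollary~\ref{cor:membership}. A window system
has $Z\leq(A+1)^M$ solutions. By Chebyshev's estimates, the logarithm of the
product of the primes up to $x$ is $\Theta(x)$. Hence there is an
$x=O(N+M\log(A+1))$ such that the product of the primes $p$ with $N+1<p\leq x$
exceeds $(A+1)^M$. For each of these primes, Proposition~\ref{prop:modular}
computes $Z$ modulo $p$ from one value $c(w_F)$, where $w_F$ avoids $54321$. The
Chinese Remainder Theorem then gives $Z$, and Lemma~\ref{lem:window} completes
the proof.
\end{proof}

\section{Commutation classes as rhombic tilings}\label{sec:tilings}

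Elnitsky's correspondence~\cite{Elnitsky1997} between commutation classes and
tilings assigns a direction to each wire. We need a version in which wires that
do not cross may share a direction, and we include the argument for
completeness.

Suppose no $d+1$ wires of $w$ cross pairwise. Color the wire $a$ by the largest
size of a pairwise crossing set of wires whose greatest element is $a$. If $a<b$
cross, then $a$ has the smaller color. Let $e_i$ be the unit vector at angle
$\pi-(2i-1)\pi/(2d)$, for $1\leq i\leq d$. A list of wires determines an upward
path from the origin, with a step $e_i$ for each wire of color $i$. Let $P_d(w)$
be the region between the paths of the initial and final lists. A \emph{tiling}
of $P_d(w)$ is an edge-to-edge tiling by unit rhombi whose sides are parallel to
the $e_i$.

\begin{lemma}\label{lem:tilings}
The commutation classes of $w$ are in bijection with the tilings of $P_d(w)$.
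\end{lemma}

\begin{proof}
Each letter of a reduced expression replaces consecutive steps $e_i,e_j$ with
$i<j$ by $e_j,e_i$. This moves the path to the right across one rhombus. So a
reduced expression sweeps out a tiling, which commutation moves do not change.

To see that every tiling arises, suppose that part of it has been swept. Each
edge of the current path that is not on the final path is the lower left or the
upper left side of an unswept tile. An edge of the first kind is followed by
another edge that is not on the final path, and an edge of the second kind is
preceded by one. So, if any tile remains, some lower left side is followed by an
upper left side. The two tiles both contain the points immediately to the right
of the common vertex. They therefore coincide, and we can sweep across this
tile. The word obtained by continuing always moves a larger color to the left of
a smaller one, so it is reduced. It produces the final sequence of colors
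without exchanging equal colors, so its product is $w$.

Finally, two sweeps of one tiling are linear extensions of the partial order
generated by putting each tile after the tiles that border it on the left.
Consecutive incomparable tiles share no edge, so exchanging them is a
commutation move.
\end{proof}

The next result shows that Theorem~\ref{thm:commutation} is sharp.

\begin{proposition}\label{prop:three}
If $w$ avoids $4321$, then $c(w)$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
The region $P_3(w)$ is a union of $2\ell(w)$ triangles of the triangular
lattice, and its tilings are the perfect matchings of the planar graph that
records which triangles share a side. By Kasteleyn's
theorem~\cite{Kasteleyn1967}, the perfect matchings of a planar graph can be
counted in polynomial time.
\end{proof}

With one more direction, the tiles are those of the Ammann--Beenker tilings, and
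we obtain the opposite conclusion.

\begin{corollary}\label{cor:tilings}
Counting the edge-to-edge tilings of a simple polygon by unit squares and unit
$45^\circ$ rhombi is $\sharpP$-complete. Here the polygon is given by its
sequence of unit sides, whose directions differ by multiples of $45^\circ$.
\end{corollary}

\begin{proof}
A tiling has polynomially many tiles, so the problem is in $\sharpP$. Let $w$
avoid $54321$. If some generator does not occur in the reduced expressions for
$w$, then $w$ splits into two smaller permutations acting on disjoint intervals,
and $c(w)$ is the product of their numbers of classes. So we may assume that
every generator occurs. Then every interior vertex of the path moves to the
right during a sweep, and $P_4(w)$ is a simple polygon. In any tiling of it by
the two given shapes, all sides are parallel to $e_1,\ldots,e_4$. Now apply
Lemma~\ref{lem:tilings} and Theorem~\ref{thm:commutation}.
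\end{proof}

\section{Counting braid classes}\label{sec:braid}

In this section, we compute $c(w)$ from the numbers of braid classes of
polynomially many larger permutations. We pass through two intermediate counts.

\begin{definition}
Let $w\in S_n$.
\begin{enumerate}[(a)]
\item Let $f_j(w)$ be the number of ways to write $w$ as an ordered product of
$\ell(w)-3j$ generators and $j$ elements of the form $s_{i+1}s_is_{i+1}$, with
the two kinds of factors in any order.
\item An \emph{$m$-layering} of $w$ is a sequence $(I_1,\ldots,I_m)$ of possibly
empty sets of pairwise commuting generators such that $I_1I_2\cdots I_m$ is a
reduced expression for $w$. Let $Q_w(m)$ be the number of $m$-layerings.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:extract}
We have $b(w)=\sum_j(-1)^jf_j(w)$. Moreover, all the numbers $f_j(w)$ can be
computed in polynomial time using an oracle for $b$.
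\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, $f_j(w)$ counts reduced expressions for $w$ with $j$
marked upper braids. The alternating sum therefore counts the reduced
expressions with no upper braid, and there are $b(w)$ of these.

For $h\geq0$, let $w_h:=w\,s_{n+1}s_{n+2}\cdots s_{n+h}\in S_{n+h+1}$. The new
generators commute with those of $S_n$, and their product has only one reduced
expression. So a factorization of $w_h$ is a shuffle of this expression with a
factorization of $w$, and
\[
b(w_h)=\sum_j(-1)^jf_j(w)\binom{h+\ell(w)-2j}{\ell(w)-2j}.
\]
The binomial coefficients are polynomials in $h$ of distinct degrees, all at
most $\ell(w)$. Hence the values for $0\leq h\leq\ell(w)$ determine every
$f_j(w)$ by linear algebra.
\end{proof}

\begin{example}
For $w=4321$, we have $f_0(w)=16$, $f_1(w)=8$, and $f_2(w)=0$. This gives
$16-8=8$ braid classes.
\end{example}

The following lemma is a form of the inversion formula of Cartier and
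Foata~\cite{Cartier1969}.

\begin{lemma}\label{lem:reciprocity}
The function $Q_w$ is a polynomial of degree $\ell(w)$, and
$Q_w(-1)=(-1)^{\ell(w)}c(w)$.
\end{lemma}

\begin{proof}
The $m$-layerings that lie in a given commutation class correspond to the
strictly order-preserving maps from its heap to $\{1,\ldots,m\}$. For a poset
with $\ell$ elements, the numbers $\bar\Omega(m)$ and $\Omega(m)$ of strictly
and weakly order-preserving maps are polynomials of degree $\ell$, and
$\bar\Omega(-m)=(-1)^\ell\Omega(m)$~\cite[Section~3.15]{Stanley2012}. Since
$\Omega(1)=1$, each class contributes $(-1)^{\ell(w)}$ to $Q_w(-1)$.
\end{proof}

It remains to connect the two counts. We will add $m$ wires that travel across
the wires of $w$ and carry out one layer each. Their journeys will be long and
widely spaced, so that they almost never obstruct one another.

Fix $w\in S_n$ of length $\ell\geq1$, an integer $m\geq1$, and an even integer
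$g\geq\max(n,4\ell)$, and put $L:=2mg$. We define a permutation $w^*$ with $3mg$
\emph{background} wires and $m$ \emph{carriers}. The \emph{location} of a
carrier in a list is the number of background wires to its left. Carrier $r$ has
location $(m-r)g$ in the initial list and $(m-r)g+L$ in the final list. Among
the background wires, those in places $mg+1,\ldots,mg+n$ are permuted by $w$,
and the others keep their places. Every carrier starts to the left of these $n$
wires and ends to their right. So each carrier crosses exactly $L$ background
wires, always moving right, and no two carriers cross. In particular,
$\ell(w^*)=mL+\ell$.

Define the integer polynomial
\[
U_m(z):=\sum_{(I_1,\ldots,I_m)}\ \prod_{r=1}^m z(z-1)\cdots(z-|I_r|+1),
\]
where the sum is over the $m$-layerings of $w$. It has degree at most $\ell$,
and its coefficient of $z^\ell$ is $Q_w(m)$.

\begin{lemma}\label{lem:carriers}
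With the notation above,
\[
\big(1-me^{-g/(20m)}\big)\,U_m(L)\ \leq\
\frac{(L!)^m}{(mL-\ell)!}\,f_\ell(w^*)\ \leq\ U_m(L).
\]
\end{lemma}

\begin{proof}
Consider a factorization counted by $f_\ell(w^*)$. Each of its $\ell$ long
factors reverses three pairwise crossing wires, of which at most one is a
carrier. It therefore uses at least one of the $\ell$ crossings between
background wires. It follows that each long factor uses exactly one such
crossing, and that no other factor uses any. Thus the factorization is a
sequence of \emph{steps}. In each step, one carrier moves right past one
background wire, or moves right past two background wires and exchanges them.

Let $I_r$ be the set of exchanges made by carrier $r$, regarded as generators
acting on the list of background wires. They act on disjoint pairs of places, so
they commute. Carriers never pass one another, so if $r<r'$, then an exchange in
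$I_r$ occurs before every exchange in $I_{r'}$ with which it shares a place.
Hence the word formed by the exchanges is related to $I_1\cdots I_m$ by
commutation moves. After shifting indices by $mg$, the sequence
$(I_1,\ldots,I_m)$ is therefore an $m$-layering of $w$.

Conversely, an $m$-layering prescribes a sequence of $L-|I_r|$ steps for each
carrier $r$. The number of shuffles of these sequences is
\[
\frac{(mL-\ell)!}{\prod_r(L-|I_r|)!}
=\frac{(mL-\ell)!}{(L!)^m}\prod_{r=1}^mL(L-1)\cdots(L-|I_r|+1).
\]
A shuffle can be carried out exactly when, for each $r<m$, the location of
carrier $r+1$ never exceeds that of carrier $r$. It then has product $w^*$ and
total length $mL+\ell$, so it is counted by $f_\ell(w^*)$. This proves the upper
bound.

For the lower bound, choose a shuffle uniformly at random. Carrier $r+1$ starts
$g$ places behind carrier $r$ and makes at most $\ell$ double steps. To pass
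carrier $r$, it must at some moment have made at least $g-\ell\geq h:=g/2$ more
steps than carrier $r$. Let $a$ and $a'$ be the total numbers of steps of
carriers $r+1$ and $r$, so that $a-a'\leq\ell\leq g/4$. By the reflection
principle, the probability that the lead ever reaches $h$ is
\[
\binom{a+a'}{a-h}\Big/\binom{a+a'}{a}
=\prod_{i=1}^h\Big(1-\frac{h-(a-a')}{a'+i}\Big)
\leq\Big(1-\frac1{10m}\Big)^{g/2}\leq e^{-g/(20m)},
\]
where we used $h-(a-a')\geq g/4$ and $a'+i\leq 5mg/2$. Summing over $r$
completes the proof.
\end{proof}

\begin{proposition}\label{prop:reduction}
For any $w\in S_n$, the number $c(w)$ can be computed in polynomial time using
an oracle for $b$.
\end{proposition}

\begin{proof}
We may assume that $\ell=\ell(w)\geq1$. Let $1\leq m\leq\ell+1$. Since
$U_m(L)\leq2^{mn}L^\ell$, the two bounds in Lemma~\ref{lem:carriers} differ by
at most
\[
m\,2^{mn}(2mg)^\ell e^{-g/(20m)}.
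\]
We have $m,\ell\leq n^2$, so there is an absolute constant $C$ such that this is
less than $1$ whenever $g\geq Cn^5$. For such $g$, the integer $U_m(L)$ is the
ceiling of the middle term in Lemma~\ref{lem:carriers}, which we can compute by
applying Lemma~\ref{lem:extract} to $w^*$.

Doing so for $\ell+1$ consecutive even values of $g$ determines the polynomial
$U_m$, and hence $Q_w(m)$. The values $Q_w(1),\ldots,Q_w(\ell+1)$ determine
$Q_w$, and Lemma~\ref{lem:reciprocity} gives $c(w)$.
\end{proof}

Combining Corollary~\ref{cor:membership}, Theorem~\ref{thm:commutation}, and
Proposition~\ref{prop:reduction} yields our second main result.

\begin{theorem}\label{thm:braid}
Counting the braid classes of a permutation is $\sharpP$-complete.
\end{theorem}

\begin{remark}
An element of a standard parabolic subgroup has the same reduced expressions in
that subgroup as in the whole group. Both counting problems are therefore
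$\sharpP$-hard in types $B_n$ and $D_n$ and in each infinite affine family,
where the rank is given in unary and the element by a reduced expression.
\end{remark}

\section{Closing}\label{sec:closing}

We end with some questions that our methods leave open.

\begin{enumerate}[(1)]
\item The polygons in Corollary~\ref{cor:tilings} are far from convex. Is it
$\sharpP$-hard to count the rhombic tilings of a centrally symmetric convex
polygon with given integer side lengths? The case in which all sides have length
one is Knuth's problem for the longest element.

\item The reduced expressions of a permutation that avoids $2143$ are counted by
a hook-length formula~\cite{Stanley1984}. Any frame with two doubled rows
produces the pattern $2143$. Do Theorems~\ref{thm:commutation}
and~\ref{thm:braid} hold for permutations that avoid it?

\item Our reductions depend on exact values. Can $c(w)$ be approximated within a
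constant factor in randomized polynomial time?

\item Proposition~\ref{prop:modular} uses primes that grow with the input. What
is the complexity of computing $c(w)$ modulo a fixed prime?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABCE}
F.~Awik, J.~Breland, Q.~Cadman, and D.C. Ernst.
Braid graphs in simply-laced triangle-free Coxeter systems are partial cubes.
{\tt arXiv:2104.12318}, 2021.

\bibitem{Barnes2024}
J.~Barnes, J.V. Breland, D.C. Ernst, and R.~Perry.
Braid graphs in simply-laced triangle-free Coxeter systems are median.
{\tt arXiv:2408.16839}, 2024.

\bibitem{Bedard1999}
R.~B\'edard.
On commutation classes of reduced words in Weyl groups.
{\em European J. Combin.}, 20, 1999.

\bibitem{Brightwell1991}
G.~Brightwell and P.~Winkler.
Counting linear extensions.
{\em Order}, 8:225--242, 1991.

\bibitem{Cartier1969}
P.~Cartier and D.~Foata.
{\em Probl\`emes combinatoires de commutation et r\'earrangements}.
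Lecture Notes in Mathematics 85. Springer, 1969.

\bibitem{Destainville2004}
N.~Destainville, R.~Mosseri, and F.~Bailly.
A formula for the number of tilings of an octagon by rhombi.
{\em Theoret. Comput. Sci.}, 319, 2004.

\bibitem{Dittmer2018}
S.~Dittmer and I.~Pak.
Counting linear extensions of restricted posets.
{\tt arXiv:1802.06312}, 2018.

\bibitem{Elnitsky1997}
S.~Elnitsky.
Rhombic tilings of polygons and classes of reduced words in Coxeter groups.
{\em J. Combin. Theory Ser. A}, 77(2), 1997.

\bibitem{Fishel2018}
S.~Fishel, E.~Mili\'cevi\'c, R.~Patrias, and B.E. Tenner.
Enumerations relating braid and commutation classes.
{\em European J. Combin.}, 74, 2018.

\bibitem{Geck2000}
M.~Geck and G.~Pfeiffer.
{\em Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}.
Oxford University Press, 2000.

\bibitem{Kasteleyn1967}
P.W. Kasteleyn.
Graph theory and crystal physics.
In {\em Graph Theory and Theoretical Physics}, pages 43--110. Academic Press,
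1967.

\bibitem{Knuth1992}
D.E. Knuth.
{\em Axioms and Hulls}.
Springer, 1992.

\bibitem{Marc2026}
T.~Marc.
Computing distances in braid-move graphs, higher Bruhat orders, and
oriented-matroid mutation graphs is NP-hard.
{\tt arXiv:2610.03808}, 2026.

\bibitem{Meng2010}
D.~Meng.
Reduced decompositions and commutation classes.
{\tt arXiv:1009.0886}, 2010.

\bibitem{Newman1942}
M.H.A. Newman.
On theories with a combinatorial definition of ``equivalence''.
{\em Ann. of Math.}, 43:223--243, 1942.

\bibitem{Pak2013}
I.~Pak and J.~Yang.
Tiling simply connected regions with rectangles.
{\em J. Combin. Theory Ser. A}, 120, 2013.

\bibitem{Samuel2011}
M.J. Samuel.
Word posets, with applications to Coxeter groups.
In {\em Proceedings of WORDS 2011}, Electron. Proc. Theor. Comput. Sci. 63, 2011.

\bibitem{Stanley1984}
R.P. Stanley.
On the number of reduced decompositions of elements of Coxeter groups.
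{\em European J. Combin.}, 5(4), 1984.

\bibitem{Stanley2012}
R.P. Stanley.
{\em Enumerative Combinatorics, Volume 1}.
Cambridge University Press, second edition, 2012.

\bibitem{Stembridge1996}
J.R. Stembridge.
On the fully commutative elements of Coxeter groups.
{\em J. Algebraic Combin.}, 5:353--385, 1996.

\bibitem{Valiant1979}
L.G. Valiant.
The complexity of computing the permanent.
{\em Theoret. Comput. Sci.}, 8(2):189--201, 1979.

\bibitem{Zollinger1994}
D.M. Zollinger.
{\em Equivalence Classes of Reduced Words}.
MS Thesis, University of Minnesota, 1994.

\end{thebibliography}

\end{document}
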